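\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathfrak k}
\newcommand{\br}{\underline r}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ranks of forms of given border rank]{Stratification by rank of the secant varieties of Veronese surfaces and of all fifth secant varieties of Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the symmetric ranks of ternary forms of degree $d$ and border rank $s$, for every $s$ and every $d\ge 2s-2$. The rank is given by an exact formula involving the reduced plane curves through the scheme which evinces the border rank. We also determine all the ranks of forms of border rank $5$, in every degree and in any number of variables.
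\end{abstract}

\maketitle

\section*{Introduction}

Let $m\ge1$ and $d\ge2$ be integers and let $\KK$ be an algebraically closed field of characteristic $0$. The Veronese variety $X_{m,d}$ parameterizes the $d$-th powers among the forms of degree $d$ in $m+1$ variables. The \emph{rank} $r(F)$ of such a form $F$ is the least number of $d$-th powers of linear forms with sum $F$. Its \emph{border rank} $\br(F)$ is the least $s$ such that $[F]$ lies on the secant variety $\sigma_s(X_{m,d})$. The non-empty rank strata of $\sigma_s(X_{m,d})\setminus\sigma_{s-1}(X_{m,d})$ are thus indexed by
$$R_s(m,d):=\{r(F)\mid \br(F)=s\}.$$

\begin{question}\label{Q}
Which integers belong to $R_s(m,d)$?
\end{question}

The following answers are known.
\begin{itemize}
\item For $s\ge2$ the set $R_s(1,d)$ is $\{s,d+2-s\}$ if $d\ge 2s-2$, and is empty otherwise (Sylvester; see \cite{cs}).
\item The cases $s=2,3$ are in \cite{bgi}; see also \cite{lt}. The case $s=4$ is the main theorem of Ballico and Bernardi \cite{bb}.
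\item For $s=5$ and $d\ge9$, Ballico found the ranks of the forms with five essential variables \cite{b2}. For the other forms he proved $r(F)\le 4d-2$, with finer results for ternary forms and in further special cases \cite{b3}.
\item For $s\ge5$ and $d\ge2s+2$, the elements of $R_s(m,d)$ not exceeding $2d+s-7$ are described in \cite{b1}.
\end{itemize}

Our first result answers Question \ref{Q} for $m=2$ and all $s$, in the same range of degrees as Sylvester's theorem. For $e\ge1$ and $j\ge0$ define $\tau(e,j)$ as follows, where $k\ge1$. Set
$$\tau(e,0):=2e-1,\qquad \tau(e,2k):=2e+k,\qquad \tau(1,j):=\infty\ \text{ for $j$ odd}.$$
For $e\ge2$ set $\tau(e,1):=3e-1$ and
$$\tau(e,2k+1):=\begin{cases}4e-4+k&\text{if $e\in\{3,4\}$, or $e\ge5$ and $k=1$, or $e=5$ and $k\ge4$,}\\ 4e-3+k&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{T1}
Let $s\ge2$ and $d\ge2s-2$. Then
$$R_s(2,d)=\{s\}\cup\{\,e(d+3-e)-s+j\mid e\ge1,\ j\ge0,\ \tau(e,j)\le s\,\}.$$
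In particular the largest element of $R_s(2,d)$ is $\lceil s/2\rceil(d+3-\lceil s/2\rceil)-s$.
\end{theorem}

For $s=4$ this is \cite[Theorem 1(e)]{bb}. For $s=6$ it gives
$$R_6(2,d)=\{6,\ d-4,d-2,d,d+2,d+4,\ 2d-4,2d-3,2d-2,2d-1,2d,\ 3d-6\}.$$
Proposition \ref{formula} tells which pair $(e,j)$ belongs to a given form.

Our second result answers Question \ref{Q} for $s=5$ with no restriction on $m$ or $d$.

\begin{theorem}\label{T2}
The ranks of the forms of border rank $5$ are the following.
\begin{itemize}
\item[(a)] $R_5(1,d)=\{5,d-3\}$ if $d\ge8$.
\item[(b)] If $d\ge4$, then $R_5(2,d)$ consists of the integers $\ge5$ among
$$5,\quad d-3,\ d-1,\ d+1,\ d+3,\quad 2d-3,\ 2d-2,\ 2d-1,\quad 3d-5.$$
\item[(c)] $R_5(3,d)=R_5(2,d)\cup\{2d+1,\ 3d-3,\ 3d-1,\ 4d-5\}$ if $d\ge4$.
\item[(d)] $R_5(m,d)=R_5(3,d)\cup\{4d-3\}$ if $m\ge4$ and $d\ge4$.
\item[(e)] $R_5(3,3)=\{5,6\}$. If $m\ge4$, then $R_5(m,3)=\{5,6,7,8,9\}$ and $R_5(m,2)=\{5\}$.
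\end{itemize}
In all other cases $R_5(m,d)$ is empty.
\end{theorem}

Item (a) and the case of quadrics are classical. Plane quartics were studied in \cite{bgi,dp}, and the rank $4d-3$ appears in \cite{b2} for $d\ge9$.

\begin{remark}
Theorem \ref{T1} is false for every $d<2s-2$, since its list then contains $d+2-s<s$. For $s\ge6$ we do not determine $R_s(m,d)$ when $m\ge3$, nor when $m=2$ and $d<2s-2$.
\end{remark}

As in \cite{bb}, we compare a scheme evincing the border rank with a set evincing the rank. Section \ref{S1} sets up this comparison. Section \ref{S2} constructs decompositions on reduced curves. Section \ref{S3} shows that short decompositions lie on curves; here we use the vector bundle method of Griffiths--Harris and Reider \cite{gh,re} (compare \cite{ep}) and the maximal growth method of \cite{bgm}. That section also contains Lemma \ref{excess}, the estimate behind the numbers $\tau(e,j)$. Section \ref{S4} treats the schemes spanning a plane or a $3$-space, and Section \ref{S5} concludes the proofs.

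\section{Preliminaries}\label{S1}

Let $T=\KK[X_0,\dots,X_m]$ be the coordinate ring of $\PP^m$. We view a form $F$ of degree $d$ in the dual variables as a linear functional on $T_d$, or as the function $v\mapsto F(v^d)$ on $T_1$. Powers of linear forms are evaluations at points. Rank and border rank do not change when unused variables are added, and do not increase under linear substitutions. Results quoted over $\mathbb C$ hold over $\KK$ by the Lefschetz principle. We write $\ell(\cdot)$ for length and $a_+:=\max(a,0)$.

\begin{notation}
Let $Z\subset\PP^m$ be a finite scheme, on which we trivialize $\OO(1)$. The \emph{support} of a functional $\lambda$ on $\OO_Z$ is the subscheme defined by the largest ideal contained in $\ker\lambda$. It is Gorenstein, and two functionals with support $Z$ differ by a unit. We say that $(Z,\lambda)$, or just $Z$, \emph{represents} $F$ if $\lambda$ has support $Z$ and induces $F$ on $T_d$.

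A functional $\omega$ inducing $0$ on $T_d$ is a \emph{relation of degree $d$}. These relations form the space $H^1(\II_Z(d))^*$, and $Z$ is \emph{independent in degree $d$} if this space is zero. For $G\in T_k$ the functional $G\omega$ is a relation of degree $d-k$. It is zero if and only if $G$ vanishes on the support of $\omega$.

Set $h_i(Z):=\dim (T/(I_Z,z))_i$ for a general $z\in T_1$. Then $\deg Z=\sum_i h_i(Z)$ and $h^1(\II_Z(k))=\sum_{i>k}h_i(Z)$.
\end{notation}

\begin{remark}\label{rep}
Suppose that $\br(F)=s\le d+1$, or that $F$ is a cubic of border rank $s$ in at most four variables. Then $F$ is induced by a functional on a scheme of degree $s$ \cite[Proposition 1.1 and Theorem 1.2]{bubu}. Planar schemes and schemes of degree at most $7$ are smoothable \cite{fo,cevv}, so their degree bounds the border rank of the forms they represent. Hence, if $m=2$ or $s\le5$, such an $F$ is represented by a scheme of degree exactly $s$.

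Conversely, let $F$ be represented by a smoothable scheme $Z$ which is independent in degree $\lfloor d/2\rfloor$. Then the middle catalecticant of $F$ has rank $\deg Z$, so $\br(F)=\deg Z$. This applies whenever $d\ge2\deg Z-2$.
\end{remark}

\begin{notation}\label{W}
Let $(Z,\lambda)$ represent $F$, with $Z$ non-reduced. Choose $(S,\sigma)$ representing $F$ with $S$ reduced of cardinality $r(F)$, and let $W$ be the support of the relation $\omega:=\lambda-\sigma$. An evaluation vanishes on the socle of a non-reduced local algebra. Therefore $W$ is the disjoint union of the non-reduced components of $Z$ and of some reduced points. A reduced point of $Z$ which is not in $W$ occurs in $\lambda$ and $\sigma$ with the same coefficient. Thus
\begin{equation}\label{degW}
\deg W\le r(F)+\deg Z-2\,\sharp(Z\setminus W).
\end{equation}
If $G\in T_k$ vanishes on $W_{\rm red}$, then $G\omega$ is a relation on $Z$. Hence
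\begin{equation}\label{red}
(I_{W_{\rm red}})_k=(I_W)_k\quad\text{if $Z$ is independent in degree $d-k$.}
\end{equation}
\end{notation}

\begin{lemma}\label{syl}
Let $G(x_0,x_1)$ be a non-zero binary form of degree $n\ge1$.
\begin{itemize}
\item[(i)] If $\br(G)=k$, then $2k\le n+2$ and $r(G)\in\{k,n+2-k\}$. Moreover $G$ is a linear combination of $n+2-k$ powers not proportional to $x_0^n$.
\item[(ii)] Let $n\ge3$ and $k=\br(\partial^2G/\partial x_1^2)$. Modulo $\langle x_0^n,x_0^{n-1}x_1\rangle$, the form $G$ is a limit of sums of $k$ powers, and is a sum of at most $n-k$ powers.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Sylvester's theorem \cite{cs}: the apolar ideal is generated by two coprime forms of degrees $k\le n+2-k$, and its general element of degree $n+2-k$ has simple zeros avoiding any given point. For (ii), apply (i) to the second derivative and integrate twice.
\end{proof}

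\begin{definition}\label{def}
Let $Z\subset\PP^2$ be a finite Gorenstein scheme. A curve $C$ is \emph{admissible} if it is reduced and contains all non-reduced components of $Z$. At $p\in Z\cap C$ the ideal of $Z$ in $\OO=\OO_{\PP^2,p}$ has two generators $f_1,f_2$. If $\gamma$ is a local equation of $C$, put
$$\eps_p(Z,C):=\min\{\ell(\OO/(a_1,a_2))\mid \gamma=a_1f_1+a_2f_2\}.$$
Set $N_e:=e(d+3-e)$, $\eps(Z,C):=\sum_p\eps_p(Z,C)$ and
$$j(Z,C):=\eps(Z,C)+2\,\sharp(Z\setminus C),\qquad \rho(Z,C):=N_{\deg C}-\deg Z+j(Z,C).$$
A non-reduced $Z$ has \emph{type} $(e,j)$ if $e$ is the least degree of an admissible curve and $j$ is the least value of $j(Z,C)$ on admissible curves of degree $e$. Curves attaining both minima are \emph{optimal}.
\end{definition}

The number $\eps_p$ does not depend on the choices, and it is zero exactly when $\gamma\notin\mm_p\II_Z$. Replacing $(a_1,a_2)$ by $(a_1+tf_2,a_2-tf_1)$ with $t\in\KK$ general, we see by semicontinuity that $\eps_p\le\deg Z_p$. In particular a reduced point contributes at most $2$ to $j(Z,C)$.

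\section{Decompositions on reduced curves}\label{S2}

\begin{proposition}\label{upper}
Let $(Z,\lambda)$ represent a ternary form $F$, and let $C$ be an admissible curve of degree $e$. Assume that every subcurve $B\subseteq C$, of degree $t\ge1$, satisfies
\begin{equation}\label{hyp}
t(d+6-e-t)\ge2\deg(Z\cap B)+2.
\end{equation}
Then $r(F)\le\rho(Z,C)$.
\end{proposition}

\begin{proof}
Removing a point of $Z\setminus C$ removes one power from $F$ and lowers $\rho$ by one. So we may assume $Z\subset C$.

(a) Fix $p\in Z$ and choose $\gamma=a_1f_1+a_2f_2$ computing $\eps_p$. After a general change of generators and a general replacement as above, $f_2$ and $a_1$ are coprime to $\gamma$. Consider the rational function $\phi_p=a_1/f_2$ on $C$. Since $a_1$ is coprime to $f_2$, we have $x\phi_p\in\OO_{C,p}$ if and only if $x\in(f_1,f_2)$. Writing $i(\cdot,\cdot)$ for intersection numbers at $p$, the total order of $\phi_p$ on the branches of $C$ is
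$$i(\gamma,a_1)-i(\gamma,f_2)=i(a_1,a_2)-i(f_1,f_2)=\eps_p-\deg Z_p.$$
Its total order on the branches of $B$ is at least $-\deg(Z_p\cap B)$, because $\phi_p\II_Z\OO_B\subseteq\OO_B$ at $p$.

Let $\eta_0$ generate $\omega_C(-d)$ at $p$. By Rosenlicht's description of $\omega_C$, the functional $x\mapsto\operatorname{Res}_p(x\phi_p\eta_0)$ has support $Z_p$. Multiplying $\phi_p\eta_0$ by a unit, we get $\eta_p$ such that $\lambda$ equals $\operatorname{Res}_p(\,\cdot\,\eta_p)$ on $\OO_{Z,p}$. Consider the invertible sheaf of rational sections of $\omega_C(-d)$ which is generated by $\eta_p$ at each $p\in Z$ and equals $\omega_C(-d)$ elsewhere. Its inverse $\mathcal N$ satisfies
$$\deg\mathcal N=\rho(Z,C),\qquad \deg\mathcal N|_B\ge t(d+3-e)-\deg(Z\cap B).$$

(b) We claim that $H^1(C,\II_{Z\cup\{x\}}\mathcal N)=0$ for all $x\in C\setminus Z$, and argue as in \cite{cfhr}. Otherwise there is a non-zero map $\II_{Z\cup\{x\}}\mathcal N\to\omega_C$. If $B$ is the support of its image, it induces an injection $\II_{Z\cup\{x\}}\OO_B\otimes\mathcal N\to\omega_B$. Comparing Euler characteristics gives
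$$t(d+3-e)-2\deg(Z\cap B)-1\le t(t-3),$$
contrary to \eqref{hyp}.

(c) By (b), the sections of $\mathcal N$ whose restriction to $Z$ is proportional to $(\eta_p^{-1})_p$ have no base point on $C$. By Bertini's theorem one of them, $\psi$, restricts to $(\eta_p^{-1})_p$ and has $\rho(Z,C)$ simple zeros, all at smooth points of $C$. For $G\in T_d$, the residue theorem applied to $G/\psi$ expresses $\lambda(G)$ as a fixed linear combination of the values of $G$ at those zeros.
\end{proof}

The non-curvilinear local Gorenstein algebras of length at most $5$ have Hilbert function $(1,2,1)$, $(1,2,1,1)$ or $(1,3,1)$, and there is one of each kind. Hence every Gorenstein algebra of length at most $5$ is of the form
\begin{equation}\label{alg}
\KK[t,Y_1,\dots,Y_q]/(f,\ tY_i,\ Y_iY_k\ (i\ne k),\ Y_i^2-f/t),
\end{equation}
where $f\in\KK[t]$, and $t^3\mid f$ if $q>0$. Its length is $a+q$, where $a:=\deg f$. The next lemma uses the union of a rational normal curve and $q$ lines.

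\begin{lemma}\label{tree}
Let $d\ge3$, and let $Z$ be the spectrum of \eqref{alg}, embedded by $1,t,\dots,t^n$, $Y_1,\dots,Y_q$, with $1\le n<a$. Assume $2a\le nd+2$ or $(a,n,q,d)=(3,1,2,3)$. If $Z$ represents $F$, then $r(F)\le nd+2-a+q(d-1)$.
\end{lemma}

\begin{proof}
Expanding $\lambda((\sum x_it^i+\sum y_iY_i)^d)$ gives
$$F=F_0+\sum_{i=1}^q x_0^{d-2}(\alpha_iy_i^2+\beta_ix_0y_i+c_ix_0^2),\qquad\alpha_i\ne0,$$
where the $c_i$ may be chosen general. Here $F_0$ is represented by a divisor of degree $a$ on a rational normal curve, so it corresponds to a binary form of degree $nd$. Each of the last $q$ summands has rank at most $d-1$: it has border rank $3$ if $d\ge4$, and three distinct roots if $d=3$. If $2a\le nd+2$, then $r(F_0)\le nd+2-a$ by Lemma \ref{syl}. In the remaining case $F_0$ is also a binary cubic with distinct roots.
\end{proof}

The lower bound below adapts the substitution argument of Alder and Strassen \cite{as}. Compare \cite{bb,b2}, and \cite{bb2} for the curvilinear upper bound.

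\begin{proposition}\label{indep}
Let $d\ge3$, and let $F$ be represented by a scheme $Z$ of degree $s\le5$ with $c$ connected components. Then
$$r(F)\le\nu(Z):=(s-c)(d-1)+c,$$
with equality if $Z$ is linearly independent.
\end{proposition}

\begin{proof}
The form $F$ is obtained by a linear substitution from the form $v\mapsto\lambda(v^d)$ on $\OO_Z$. So we may assume $T_1=\OO_Z$. The upper bound follows from Lemma \ref{tree}, applied with $n=a-1$ to each non-reduced component.

We prove the lower bound by induction, starting from $d=2$, where $F$ is a quadric of rank $s$. A set $S$ evincing $r(F)$ spans $\PP^{s-1}$, so it contains a basis. For each point of $Z_{\rm red}$ discard one basis element which occurs in its expansion. At least $s-c$ elements remain, and their span misses $Z$. A general linear form $H$ through them is a unit on $Z$. Then $(Z,H\lambda)$ represents a form of degree $d-1$ and rank at most $r(F)-(s-c)$.
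\end{proof}

\section{Lemmas}\label{S3}

\begin{lemma}\label{lower}
Let $F$ be represented by a non-reduced $Z\subset\PP^2$. Let $e'$ be an integer such that $2e'\le d+3$, $r(F)+\deg Z<N_{e'}$, and $Z$ is independent in degree $d-e'+2$. Then $r(F)\ge\rho(Z,C)$ for some admissible curve $C$ of degree less than $e'$.
\end{lemma}

\begin{proof}
We use Notation \ref{W}. By Serre duality $\omega$ defines an extension
$$0\to\OO\to E\to\II_W(d+3)\to0.$$
The sheaf $E$ is locally free, because $\omega$ generates the dualizing module of $W$ \cite{gh}. We have $4c_2(E)=4\deg W<(d+3)^2=c_1(E)^2$. By Bogomolov's inequality there is an exact sequence
$$0\to\OO(d+3-e)\to E\to\II_\Gamma(e)\to0$$
with $\Gamma$ finite and $2e<d+3$. Thus $\deg W=N_e+\deg\Gamma$, which implies $e<e'$. For $k<e$ the second sequence gives $H^0(E(k-d-3))=0$, and then the first gives $H^0(\II_W(k))=0$.

The composite $\OO(d+3-e)\to\II_W(d+3)$ is non-zero, so it defines a curve $C\supset W$ of degree $e$. If $C$ were not reduced, \eqref{red} would put $W$ on the curve $C_{\rm red}$ of lower degree. Hence $C$ is admissible.

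Locally the equation of $C$ is the determinant of the two maps into $E$, whose components generate $\II_W$ and $\II_\Gamma$. So $\eps_p(Z,C)\le\deg\Gamma_p$ for $p\in Z\cap W$, and $j(Z,C)\le\deg\Gamma+2\,\sharp(Z\setminus W)$. Now apply \eqref{degW}.
\end{proof}

\begin{lemma}\label{space}
Let $W$ be the support of a relation $\omega$ of degree $d$, and assume $\langle W\rangle=\PP^3$. Put $t_0=2$ if $d\ge3$ and $\deg W\le3d+1$, or $t_0=3$ if $d\ge4$ and $\deg W\le4d-1$. In either case $W$ lies on a curve of degree at most $t_0$, possibly non-reduced, without isolated or embedded points.
\end{lemma}

\begin{proof}
(a) Write $h_i=h_i(W)$. We have $h_0+h_1=4$. The space $T_1\omega$ has dimension $4$, so $\sum_{i\ge d}h_i\ge4$. It follows that $h_i\le t_0$ for some $2\le i\le d-1$. By Macaulay's bound the sequence is non-increasing from there on, unless $i=2$ and $(h_2,h_3)=(3,4)$.

In that case Gotzmann's persistence theorem shows that the three quadrics through $W$ have a common linear factor on a general plane. So they have a common linear factor $H$. Then $H\omega$ is a non-zero relation supported on one reduced point, which is impossible.

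Thus $t_0\ge h_{d-1}\ge h_d\ge\cdots$. Since $\sum_{i\ge d}h_i\ge4$, there is $i\in\{d-1,d,d+1\}$ with $h_i=h_{i+1}=t$, where $1\le t\le t_0\le i$.

(b) Let $J$ be generated by $(I_W)_{\le i}$, and let $\bar J$ be its image in $T/(z)$. By Gotzmann's theorem \cite[Theorem 3.8]{gr}, $\bar J$ is $i$-regular and has codimension $t$ in all degrees $\ge i$. Its syzygies are therefore generated in degrees $\le i+1$. These syzygies lift to $J$, because $zG\in J$ and $\deg G\le i$ imply $G\in(I_W)_{\le i}\subset J$. Hence $z$ is a non-zero-divisor modulo $J$. So $J$ is saturated and $i$-regular, and defines a one-dimensional scheme $D'\supset W$ of degree $t$.

As $d\ge i-1$, the map $T_d\to H^0(\OO_{D'}(d))$ is onto. So $\omega$ kills the largest ideal of finite length of $\OO_{D'}$. The image of that ideal in $\OO_W$ is then zero, and $W$ lies on the curve which it defines.
\end{proof}

\begin{lemma}\label{local}
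Let $(\OO,\mm)$ be the local ring of a point $p\in\PP^2$, and let $P\subseteq\OO^2$ have finite colength. There is a dense open set $U\subset P/\mm P$ such that every $v=(v_1,v_2)\in P$ with class in $U$ satisfies
$$\ell(\OO/(v_1,v_2))\le(\ell(\OO^2/P)-1)_+.$$
\end{lemma}

\begin{proof}
Choose $k$ minimal generators of $P$. At each point $x\ne p$ near $p$ they give a surjection $\KK^k\to\KK^2$. Take the closure of the graph of the map sending $x$ to the kernel. Its fibre over $p$ has dimension at most $1$, so the union of the limit kernels is a proper closed subset of $\KK^k=P/\mm P$. Let $U$ be its complement.

Let $\Lambda\subset P$ be any finite-dimensional subspace, and let $\Lambda^0$ be the set of its elements with class in $U$. By the choice of $U$, near $\{p\}\times\Lambda^0$ the universal zero scheme is supported on $\{p\}\times\Lambda^0$. It is a complete intersection, hence flat over $\Lambda^0$. So $n:=\ell(\OO/(v_1,v_2))$ is the same for all $v$ with class in $U$.

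Assume $n\ge1$ and take $\Lambda$ mapping onto $P/\mm^nP$. We get a morphism from $\Lambda^0$ to the Hilbert scheme. Its image lies in the punctual Hilbert scheme at $p$, which has dimension $n-1$ \cite{br}. With $I=(v_1,v_2)$, the differential at $v$ is the natural map $\Lambda\to\operatorname{Hom}(I,\OO/I)=(\OO/I)^2$. For general $v$ its cokernel has dimension at least $2n-(n-1)$. Since $\mm^n\subset I$, this cokernel is a quotient of $\OO^2/P$.
\end{proof}

\begin{notation}\label{bg}
Let $A\subset\PP^2$ be a non-empty finite Gorenstein scheme lying on a reduced curve of degree $e$. Set $b:=h_e(A)\le e$. Let $G$ be the fixed curve of $|\II_A(e)|$, or its equation; it is reduced, possibly empty. Put $g:=\deg G$, $n:=e-g$ and $\beta:=b-g$. Let $A_2$ be the residual scheme, defined by $\II_A:G$. Since $I_A$ and $GI_{A_2}$ agree in degrees $\le e$, we have $h_n(A_2)=\beta$. In particular $\beta\ge0$.
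\end{notation}

\begin{lemma}\label{excess}
A general $C\in|\II_A(e)|$ satisfies $\eps(A,C)\le\binom b2$. If $b\ge2$ and equality holds, then $g=b$. If moreover $b=e$, then $C$ is a union of lines with $\binom e2$ nodes, all belonging to $A$.
\end{lemma}

\begin{proof}
Let $B\supseteq A_2$ be the finite base scheme of $H^0(\II_{A_2}(n))$, and set $Q:=\II_{A_2}/\II_B$.

(a) We first show that
\begin{equation}\label{Qb}
\ell(Q)\le\binom\beta2,\qquad \ell(Q/GQ)\le g(\beta-1)_+.
\end{equation}
We may assume $n\ge1$. The ideals $I_B$ and $I_{A_2}$ agree in degrees $\le n$. Let $R=T/(I_B,z)$. Then $\dim R_n=\beta$, and the ideal of $R$ contains two coprime binary forms of degree $n$. Hence $\dim R_i$ decreases strictly for $i\ge n$ until it vanishes. This gives the first inequality.

Now let $g\ge1$. The number $\ell(Q/GQ)=\ell(0:_QG)$ is the dimension of the image of $I_{A_2}\cap(I_B:G)$ in $R$. This image lies in degrees $>n$ and is killed by $G$. The ring $R/GR$ is a quotient of a complete intersection of type $(n,g)$, so $G\colon R_i\to R_{i+g}$ is onto for $i>n$. The kernels of these maps have total dimension $\dim R_{n+1}+\dots+\dim R_{n+g}\le g(\beta-1)_+$.

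(b) Fix $p\in A$, and let $\pi\colon\OO^2\to\II_{A,p}$ be given by two generators. The quotient of $\OO^2$ by $\pi^{-1}(G\II_{A_2})$ is $\II_A\OO_{G,p}$. This module is torsion-free of rank one on $G$, or zero if $p\notin G$. Hence $\pi^{-1}(G\II_{A_2})=\Phi\OO^2$ for a $2\times2$ matrix $\Phi$ whose determinant is an equation of $G$. Write $\pi^{-1}(G\II_B)=\Phi P$, so that $\OO^2/P\cong Q_p$.

The module $\Phi P$ is generated by the Koszul relation and by lifts of a basis of $H^0(\II_A(e))$. So the equation of a general $C$ is $\pi(w)$, where $w=\Phi v$ and $v\in P$ has general class in $P/\mm P$.

Let $M$ be the quotient of $\OO^2$ by the rows of $\Phi$. It is again torsion-free of rank one on $G$, or zero. Let $\mu(v)\in M$ be the class of $(v_2,-v_1)$. The Koszul complex of $v_1,v_2$ identifies the quotient of ideals $(v_1,v_2)/(w_1,w_2)$ with $M/\OO\mu(v)$. Therefore
$$\eps_p(A,C)\le\ell(\OO/(v_1,v_2))+\ell(M/\mu(P))+\ell(\mu(P)/\OO\mu(v)).$$
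The first term is at most $(\ell(Q_p)-1)_+$ by Lemma \ref{local}. The second is at most $\ell(Q_p/GQ_p)$. For the third, let $\widetilde\OO$ be the normalization of $\OO_{G,p}$. As $v$ is general, $\mu(v)$ has minimal order in $\mu(P)$ on every branch, so $\mu(P)\subseteq\widetilde\OO\mu(v)$. Thus the third term is at most $\delta_p(G)=\ell(\widetilde\OO/\OO_{G,p})$.

(c) We have $\sum_p\delta_p(G)\le\binom g2$, with equality only for unions of lines. Summing over $p$ and using \eqref{Qb}, we obtain
$$\eps(A,C)\le\Big(\binom\beta2-1\Big)_++g(\beta-1)_++\binom g2.$$
Since $\binom b2=\binom\beta2+g\beta+\binom g2$, the first two assertions follow. In the last case $C=G$ is a union of lines, and each singular point belongs to $A$ and has $M\cong\widetilde\OO$. As $M$ has two generators, these are double points.
\end{proof}

\begin{lemma}\label{size}
Keep Notation \ref{bg} and set $\theta(b):=(b+1)e-\binom b2$.
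\begin{itemize}
\item[(i)] If $A$ lies on no reduced curve of degree $e-1$, then $\deg A\ge\max(2e-1,\theta(b))$.
\item[(ii)] If $g=b<e$ and $p\notin A\cup G$, then $A\cup\{p\}$ lies on a reduced curve of degree $e$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It is enough to show that $h_i(A)\ge\min(i+1,\max(2,b+1))$ for $i<e$, and then to sum over $i\le e$. This is clear if $(I_A)_{e-1}=0$. Otherwise the fixed curve of $|\II_A(e-1)|$ is non-reduced, by Bertini's theorem. So $h_{e-1}\ge2$ and $(I_A)_e\ne T_1(I_A)_{e-1}$. The latter fact gives $h_{e-1}>h_e=b$. Finally, $h_i=i+1$ below the initial degree of $I_A$, and the sequence is non-increasing afterwards.

(ii) Here $n\ge1$ and $h_n(A_2)=0$. So $A_2$ is independent in degree $n-1$, and $|\II_{A_2}(n)|$ cuts the complete series on a general line. Hence the subsystem through $p$ is non-empty and its fixed curve has degree at most $1$.

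Suppose that this fixed curve is a line $L\not\ni p$. For general $q\in L$ there is then a non-zero relation of degree $n$ on $A_2\cup\{p,q\}$. Its product with the equation of the line $\langle p,q\rangle$ is a relation of degree $n-1$ on $A_2$, hence zero. That line misses $A_2$, so the relation is supported on $\{p,q\}$, which is impossible. Thus a general member of the subsystem is reduced and has no component in common with $G$.
\end{proof}

\section{Preparation for the proofs}\label{S4}

\subsection{Schemes in the plane}

\begin{proposition}\label{nec}
If $Z$ has degree $s$ and type $(e,j)$, then $s\ge\tau(e,j)$.
\end{proposition}

\begin{proof}
Choose an optimal curve $C$ with $u:=\sharp(Z\setminus C)$ minimal. Put $A:=Z\cap C$ and $\eps:=j-2u$, and use Notation \ref{bg}. By optimality $\eps\le\eps(A,C')$ for every reduced $C'\in|\II_A(e)|$. Lemmas \ref{excess} and \ref{size} give
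$$\eps\le\binom b2,\qquad s\ge\max(2e-1,\theta(b))+u.$$

Suppose for a moment that $u\ge1$ and $g=b<e$. Take $p\in Z\setminus C$ and set $b':=h_e(A\cup\{p\})$. By the same lemmas there is an admissible $C'\supset A\cup\{p\}$ of degree $e$ with $j(Z,C')\le\binom{b'}2+2(u-1)$. By the choice of $u$ it is not optimal. So in this situation
\begin{equation}\label{star}
\binom{b'}2\ge\eps+3,\qquad b'\le b+1,\qquad s\ge\theta(b')+u-1.
\end{equation}

(a) If $b=0$, then $g=\eps=0$, and \eqref{star} forces $u=0$. So $j=0$ and $s\ge2e-1$.

(b) If $b\ge1$ and $j=2k$, then $\theta(b)-2e\ge\binom b2\ge\eps$. Hence $s\ge2e+k$.

From now on $j=2k+1$ and $\eps=2l+1$. Then $2\le b\le e$, $k=l+u$ and $s\ge\theta(b)+k-l$. Note that the inequality $s\ge4e-3+k$ is always sufficient.

(c) Let $b=2$. Then $\eps=1$ and $g=b$. If $u=0$, then $j=1$ and $s\ge3e-1$. If $u\ge1$, then \eqref{star} cannot hold, so $e=2$ and $s\ge5+k=4e-3+k$.

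(d) Let $b=3$, so that $\theta(b)=4e-3$. We may assume $l=1$. Then $g=b$ and $s\ge4e-4+k$, which suffices if $u=0$ or $e\le4$. Otherwise \eqref{star} gives $b'=4$ and $s\ge5e-8+k\ge4e-3+k$.

(e) Let $b\ge4$. We have $s\ge4e-3+k+\Delta$, where
$$\Delta:=(b-3)e-\binom b2+3-l.$$
For $b\ge7$ we get $\Delta\ge(b-2)(b-7)/4\ge0$. For $b=4,5,6$ the values of $\Delta$ are $e-3-l$, $2e-7-l$, $3e-12-l$, with $l\le2,4,7$ respectively. So $\Delta\ge0$ unless $(b,e,l)$ is $(4,4,2)$, $(5,5,4)$ or $(6,6,7)$, and then $\Delta=-1$. The first two cases agree with the definition of $\tau$.

In the third case we are done unless $\deg A=\theta(6)=27$. By Lemma \ref{excess}, $A$ has at least $15$ connected components, so one of them is a reduced point $p$. Lemma \ref{size} gives $h_6(A\setminus\{p\})\le5$. Lemma \ref{excess} then yields an admissible sextic $C'$ with $j(Z,C')\le10+2(u+1)<15+2u=j$, a contradiction.
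\end{proof}

\begin{proposition}\label{ex}
If $s\ge\max(2,\tau(e,j))$, there is a curvilinear scheme of degree $s$ and type $(e,j)$.
\end{proposition}

\begin{proof}
Adding a general point of an optimal curve does not change the type, so we only need the least value of $s$. We use three local facts which follow at once from Definition \ref{def}. First, $\eps_p=0$ at a smooth point of $C$. Second, $\eps_p=0$ if $Z_p$ is a general tangent vector at a node. Third, if $Z_p$ lies on one branch of a node, then $\eps_p=1$, and $\eps_p\ge1$ for every curve containing both branches.

(a) \emph{Type $(e,2k)$, $k\ge0$, in degree $2e+k$.} Take a smooth curve $C$ of degree $e$ and a transversal line $L$. Let $Z$ consist of $C\cap2L$ and $k$ points of $L\setminus C$. A curve of degree $\le e$ containing $C\cap2L$ and $L$ contains $2L$. So an admissible curve of degree $\le e$ has degree $e$ and misses the $k$ points. Thus $C$ is optimal.

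(b) \emph{Type $(e,0)$, $e\ge2$, in degree $2e-1$.} Now let $L$ cut the divisor $2p+q_1+\dots+q_{e-2}$ on $C$, with distinct points, and take $Z=3p+2q_1+\dots+2q_{e-2}\subset C$. Any curve of degree $<e$ through $Z$ contains $2L$, so $C$ is optimal.

(c) \emph{Type $(e,1)$ in degree $3e-1$, and type $(e,2k+1)$ in degree $4e-3+k$, for $e\ge2$.} Take two lines $L_1,L_2$ meeting at $o$ and a general curve $D$ of degree $e-2$. Let $Z$ consist of the divisor $3o$ of $L_1$, the divisor $eo'$ of $L_2$ at a general point $o'$, and a general tangent vector at each point of $D\cap L_1$. It has degree $3e-1$ and meets each $L_i$ in degree $e+1$. So an admissible curve of degree $\le e$ is $L_1+L_2+D'$, where $D'$ has degree $e-2$ and $D'\cap L_1=D\cap L_1$. The type is $(e,1)$.

Next take a general line $L_3$, and add $D\cap L_3$ and $k$ general points of $L_3$. No $D'$ contains $L_3$, so at least $k$ of the new points lie off the curve. The type is now $(e,2k+1)$.

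(d) \emph{Type $(e,3)$, $e\ge3$, in degree $4e-3$.} Take a triangle $L_1,L_2,L_3$, with indices modulo $3$, and a general curve $D$ of degree $e-3$. At $L_i\cap L_{i+1}$ put the divisor of $L_i$ of degree $3,e,e$ for $i=1,2,3$ respectively. Add a general tangent vector at each point of $D\cap L_1$. Each $L_i$ meets the resulting scheme in degree $e+1$, and we conclude as in (c).

(e) \emph{The remaining cases with $e=3,4,5$.} Let $C$ be a general union of, respectively, three lines, two lines and a conic, or three lines and a conic. It has $3$, $5$ or $9$ nodes. Assign each node to one of the two components through it, so that each line receives one or two nodes and the conic receives three. At each node put a divisor of degree $\ge2$ of the assigned component. Choose these degrees so that their excesses over $1$ add up to $2$ on each line and to $5$ on the conic.

The scheme obtained has degree $9$, $14$ or $20$, and meets each component of degree $t$ in degree $te+1$. So $C$ is the only curve of degree $\le e$ containing it. Adding $u\ge0$ points off $C$ gives $j=3+2u$, $5+2u$ or $9+2u$. In each case the degree is $4e-4+k$, where $j=2k+1$.
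\end{proof}

\begin{proposition}\label{formula}
Let $F$ be represented by a scheme $Z\subset\PP^2$ of degree $s$ and type $(e,j)$. If $d\ge2s-2$, then
$$r(F)=e(d+3-e)-s+j.$$
\end{proposition}

\begin{proof}
By Proposition \ref{nec}, either $(s,j)=(2e-1,0)$ or $j\le2s-4e$. Hence $2e\le s+1$ and
\begin{equation}\label{gap}
j<2s-2e\le d+2-2e=N_{e+1}-N_e.
\end{equation}
Let $L$ be a line, and let $k$ be the degree of the scheme residual to $L$ in $Z$. That scheme is cut out by forms of degree $k$, so $Z$ lies on a reduced curve of degree $k+1$. Therefore
\begin{equation}\label{line}
\deg(Z\cap L)\le s-e+1.
\end{equation}
This gives \eqref{hyp} for $t=1$. For $2\le t\le e$ we have $d+6-e-t\ge s+3$, so \eqref{hyp} holds again. Thus $r(F)\le N_e-s+j$. By \eqref{gap}, Lemma \ref{lower} applies with $e'=e+1$. The curve it provides must have degree $e$, and the reverse inequality follows.
\end{proof}

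For Theorem \ref{T2} we also need the small degrees.

\begin{proposition}\label{small}
Let $d\ge4$ and $s\in\{4,5\}$. Let $F$ have border rank $s$ and be represented by a scheme $Z$ of degree $s$ spanning a plane. Then $r(F)$ belongs to
$$\{4,d,d+2,2d-2\}\quad\text{or}\quad\{5,d-1,d+1,d+3,2d-3,2d-2,2d-1,3d-5\},$$
according as $s=4$ or $s=5$. Every element $\ge5$ of the second list occurs.
\end{proposition}

\begin{proof}
We may assume $Z$ non-reduced, of type $(e,j)\ne(1,0)$. By Proposition \ref{nec}, $\rho:=N_e-s+j$ is in the relevant list. Since $Z$ is independent in degree $3$, Lemma \ref{lower} with $e'=\min(e+1,3)$ gives $r(F)\ge\min(\rho,N_{e'}-s)$. Thus $r(F)\ge\rho$, unless $(s,e,j)=(5,1,6)$ and $d\le5$. In that case $r(F)\ge2d-3$.

(a) Assume $(s,d)\ne(5,4)$. We show that $r(F)\le\rho$. This proves the first assertion, since in the case just excluded it gives $r(F)\in\{7,8\}$.

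If $e=1$, the part of $F$ on the optimal line $L$ has border rank $\deg(Z\cap L)$. So $2\deg(Z\cap L)\le d+2$, which is \eqref{hyp}.

If $e=2$, then \eqref{hyp} holds unless $\deg(Z\cap L)=s-1$ for some line $L$. Such a line is not admissible, so its equation spans the socle of a non-reduced component. In suitable coordinates $F=F_1(x_0,x_1)+x_0^{d-1}y$. With $k$ as in Lemma \ref{syl}(ii) for $F_1$, we get $s\le k+2$ and $r(F)\le2d-k\le\rho$.

If $e=3$, then $s=5$, and $\deg(Z\cap L)\le3$ for all lines by \eqref{line}. So $Z$ is independent in degree $2$ \cite[Lemma 34]{bgi} and $\II_Z(3)$ is globally generated. A general cubic through $Z$ is reduced, has $\eps=0$, and contains none of the finitely many lines with $\deg(Z\cap L)=3$. It satisfies \eqref{hyp}.

(b) Let $s=5$ and $d\ge5$. The schemes of types $(2,0)$, $(2,1)$, $(2,2)$, $(3,0)$ constructed in Proposition \ref{ex} are independent in degree $2$. They give border rank $5$ and ranks $2d-3$, $2d-2$, $2d-1$, $3d-5$. A connected collinear scheme of degree $3$ and two general points give $d+1$. For $d\ge6$, a connected collinear scheme of degree $4$ or $2$, completed by general points, gives $d-1$ or $d+3$. For $d=5$ we have $d-1<5$ and $d+3=2d-2$.

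(c) Let $(s,d)=(5,4)$. Plane quartics have rank at most $7$ \cite{dp}, so we only have to produce the ranks $6$ and $7$. Type $(3,0)$ gives rank $7$. The form
$$x_0^2x_1^2+x_0x_2^3=(x_0^2x_1^2+x_0^4)+(x_0x_2^3-x_0^4)$$
is represented by the scheme of type $(2,1)$ above, and each bracket has rank $3$. So it has rank $6$.
\end{proof}

\begin{remark}
Proposition \ref{small} shows that the strata $\sigma_{4,7}(X_{2,4})$ and $\sigma_{4,9}(X_{2,5})$ listed in items (c) and (d) of \cite[Theorem 1]{bb} are empty. This agrees with items (g) and (h) of that theorem.
\end{remark}

\subsection{Schemes of degree five spanning $\PP^3$}\label{three}

Let $d\ge3$, and let $(Z,\lambda)$ represent $F$, where $Z$ is non-reduced of degree $5$ and spans $\PP^3$. Then $Z$ is independent in degree $2$, and $V:=T_1$ is a hyperplane of $\OO_Z$. Let $K$ be the support of a functional with kernel $V$, and let $\kk\subset V$ be its ideal. A subscheme of $Z$ is linearly dependent if and only if it contains $K$. We have $3\le\deg K\le5$ and $\dim\langle K\rangle=\deg K-2$.

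We call $Z$ \emph{split} if one of its connected components is disjoint from $K$. We call it \emph{exceptional} if it is not split, $\deg K=3$, the module $\kk$ is supported at one point, and $\kk^2=0$.

\begin{proposition}\label{up3}
Assume that $Z$ is not split and $\br(F)=5$. If $Z$ is not exceptional, then $r(F)\le3d-3$. If it is exceptional, then $d\ge4$ and $r(F)\le4d-5$.
\end{proposition}

\begin{proof}
(a) Let $K=Z$, and write $\OO_Z$ as in \eqref{alg}, with $a+q=5$. Neither $V$ nor the hyperplane $\langle1,t,\dots,t^{a-2},Y_1,\dots,Y_q\rangle$ contains a non-zero ideal. So they differ by a unit, and define the same embedding. Lemma \ref{tree} with $n=a-2$ gives $r(F)\le3d-3$.

(b) Let $\deg K=4$. Then $\kk=\langle Y\rangle$ is the socle of a non-reduced component $Z_p$. The quotient of a local algebra \eqref{alg} with $q>0$ by its socle is not Gorenstein, so $K$ is curvilinear. By the argument in (a), $K$ lies on a smooth conic $\gamma(X_0,X_1,X_2)=0$ of the plane $Y=0$.

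In $\OO_Z$ we have $\gamma\in\langle Y\rangle$. Replacing $X_i$ by $X_i+a_iY$ adds $\sum_i a_i\partial_i\gamma(p)\,Y$ to $\gamma$, so we may assume that $\gamma$ vanishes on $Z$. With $p=[x_0]$ we obtain $F=F_1(x_0,x_1,x_2)+x_0^{d-1}y$. Here $F_1$ is annihilated by $\gamma$, and so corresponds to a binary form of degree $2d$. Apply Lemma \ref{syl}(ii) to it at the point $p$, absorbing the error terms into $y$. We get $5\le k+2$ and $r(F)\le(2d-k)+d\le3d-3$.

(c) Let $\deg K=3$, with $\kk$ supported at two points. Then
$$F=F_1(x_0,x_1)+x_0^{d-1}y_1+x_1^{d-1}y_2.$$
Modulo the four monomials which can be absorbed into $y_1,y_2$, binary forms make up a space of dimension $d-3$, spanned by powers. Hence $r(F)\le(d-3)+2d$.

(d) Let $\deg K=3$, with $\kk$ supported at one point $p$. Choose a basis $1,X_1,Y_1,Y_2$ of $V$ such that $X_1(p)=0$, $\kk=\langle Y_1,Y_2\rangle$, and $Y_2$ spans the socle at $p$. Then $X_1Y_1=\alpha Y_2$ and $Y_1^2=\beta Y_2$, with $(\alpha,\beta)\ne(0,0)$. After a change of $y_2$,
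$$F=F_1(x_0,x_1)+x_0^{d-1}y_2+x_0^{d-2}y_1(\alpha'x_1+\beta'y_1),$$
where $\alpha',\beta'$ are $\alpha,\beta$ up to non-zero factors.

If $\beta\ne0$, we complete the square and may assume $\alpha'=0$. The last two terms then have border rank $3$ and rank $2d-1$. Lemma \ref{syl}(ii) gives $5\le k+3$ and $r(F)\le(d-k)+(2d-1)\le3d-3$.

The case $\beta=0$ is the exceptional one. For $d=3$, changing $y_1,y_2$ would give $F=cx_1^3+x_0^2y_2+x_0x_1y_1$. This is a specialization of the cubic represented by $\KK[t]/(t^4)$, so it has border rank at most $4$. Hence $d\ge4$. The ternary form $F|_{y_2=0}$ has border rank at most $5$. By Lemma \ref{syl} and Propositions \ref{indep} and \ref{small}, it has rank at most $3d-5$. Thus $r(F)\le4d-5$.
\end{proof}

\begin{proposition}\label{low3}
If $Z$ is not split, then $r(F)\ge\min(\nu(Z),3d-3)$. If $Z$ is exceptional and $d\ge4$, then $r(F)\ge\min(\nu(Z),4d-5)$.
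\end{proposition}

\begin{proof}
We use Notation \ref{W}. Suppose that a reduced point $q$ of $Z$ is not in $W$. Then $Z\setminus\{q\}$ and $S\setminus\{q\}$ represent the same form. As $q\in K$, the scheme $Z\setminus\{q\}$ is linearly independent, and Proposition \ref{indep} gives $r(F)-1\ge\nu(Z)-1$.

So assume $Z\subseteq W$, and suppose that $r(F)\le3d-4$ in the first case, or $r(F)\le4d-6$ in the second. By Lemma \ref{space}, $W$ lies on a curve $D$ of degree at most $t_0=2$ or $3$ respectively. If $D$ is not reduced, the ideal of $D_{\rm red}$ is generated in degrees at most $t_0-1\le d-2$. By \eqref{red} we may therefore assume $D$ reduced.

In the first case $D$ spans $\PP^3$, so it consists of two skew lines. One of them meets $Z$ in degree at least $3$, hence contains $K$. The other contains a component of $Z$. So $Z$ is split, a contradiction.

In the second case take the basis of step (d) above, so that $X_1Y_1\ne0$ and $\kk Y_1=0$. Then $1,X_1,Y_1,Y_2$ are independent in $\OO_{Z,p}$, and the components of $D$ through $p$ span $\PP^3$. Thus $D$ is a twisted cubic, a non-planar union of a conic and a line through $p$, or a non-planar union of three lines through $p$. Each of these is cut out by quadrics, so $D$ contains the line $L=\langle K\rangle$. The rest of $D$ lies in a plane $H\ni p$ with $L\not\subset H$. Hence $HY_1$ vanishes on $Z$. But $H\equiv cX_1$ modulo $\kk$ with $c\ne0$, so $HY_1=cX_1Y_1\ne0$, a contradiction.
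\end{proof}

\section{Proofs of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
By Remark \ref{rep}, the ternary forms of border rank $s$ are exactly those represented by a scheme of degree $s$. A reduced scheme gives rank $s$. A scheme of type $(e,j)$ gives rank $N_e-s+j$ by Proposition \ref{formula}. By Propositions \ref{nec} and \ref{ex}, such a scheme exists if and only if $\tau(e,j)\le s$. By \eqref{gap} the largest rank comes from the largest $e$, namely $\lceil s/2\rceil$, for which $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The cases $m=1$ and $d=2$ are classical. Plane cubics have border rank at most $4$ and rank at most $5$ \cite{lt}. This accounts for all the empty cases. In the others a general point of $\sigma_5(X_{m,d})$ has rank $5$.

\textbf{(I) Assume $d\ge4$.} By Remark \ref{rep}, a form $F$ of border rank $5$ is represented by a scheme $Z$ of degree $5$, which we may assume non-reduced. Let $c$ be the number of its connected components. For $c=4,3,2,1$ we have $\nu(Z)=d+3$, $2d+1$, $3d-1$, $4d-3$.

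(I1) If $\dim\langle Z\rangle\le2$, Sylvester's theorem and Proposition \ref{small} give exactly the list in (b).

(I2) Let $\dim\langle Z\rangle=3$ and let $Z$ be split. Then $F=F_1+F_2$ in disjoint sets of variables. Either $F_2$ is a power and $F_1$ is as in Proposition \ref{small} with $s=4$, or $F_2=y_0^{d-1}y_1$ and $F_1$ is binary of border rank $3$. Rank is additive on such sums when one summand is a power or both are binary \cite[Theorem 1.1]{ccc}. So $r(F)\in\{5,d+1,d+3,2d-1\}$.

(I3) Let $\dim\langle Z\rangle=3$ and let $Z$ be non-split. By Propositions \ref{indep}, \ref{up3} and \ref{low3},
$$r(F)=\begin{cases}\min(\nu(Z),4d-5)&\text{if $Z$ is exceptional,}\\ \min(\nu(Z),3d-3)&\text{otherwise.}\end{cases}$$
These numbers are in the list (c). Conversely, by Remark \ref{rep} every $Z$ as in Subsection \ref{three} represents forms of border rank $5$. Divisors of a twisted cubic with $c=3$ and $c=1$ give the ranks $2d+1$ and $3d-3$. A divisor $4p$ of a twisted cubic, together with another point of the tangent line at $p$, is exceptional and gives $3d-1$. The spectrum of $\KK[t]/(t^5)$, embedded by $1,t,t^3,t^4$, is exceptional and gives $4d-5$. This proves (c).

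(I4) If $\dim\langle Z\rangle=4$, then $r(F)=\nu(Z)$ by Proposition \ref{indep}, and all values of $c$ occur. This proves (d).

\textbf{(II) Assume $d=3$.} A cubic of border rank $5$ has four or five essential variables.

(II1) In four variables it is represented by a scheme $Z$ of degree $5$ spanning $\PP^3$. If $Z$ is split, then $F$ is a plane cubic plus a cube, because no binary cubic has border rank $3$. So $r(F)\le6$. Otherwise $r(F)\le6$ by Proposition \ref{up3}.

The cubic $x_0^2(x_1+x_2+x_3)+x_1^3+x_2^3+x_3^3$ is represented by a scheme with $K=Z$ and $c=4$. It has rank $6$ by Propositions \ref{indep} and \ref{low3}. To see that its border rank is $5$ we use Strassen's commutation condition. Let $M_0,M_1,M_2$ be the matrices of three directional derivatives of a quaternary cubic of border rank at most $4$, with $M_0$ invertible. Then $M_0^{-1}M_1$ and $M_0^{-1}M_2$ commute, since this holds for the Fermat cubic. In our example take two general combinations of $\partial_1,\partial_2,\partial_3$ for $M_0,M_1$, and take $\partial_0$ for $M_2$. Then $M_0^{-1}M_1$ is diagonal with distinct eigenvalues, while $M_0^{-1}M_2$ is not diagonal. Hence $R_5(3,3)=\{5,6\}$.

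(II2) Let $F$ have five essential variables. If its Hessian is non-zero, its smoothable rank is $5$ by the main theorem of \cite{hmv}. It is then represented by a linearly independent scheme, and $r(F)=10-c$ by Proposition \ref{indep}. All the values $5,\dots,9$ arise in this way. If the Hessian vanishes, then $F$ is equivalent to Perazzo's cubic $x_0^2y_0+x_1^2y_1+(x_0+x_1)^2y_2$ (see \cite{goru}), which has rank at most $9$. This proves (e).
\end{proof}

\end{document}
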